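\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,setspace,enumitem}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}
\usepackage[letterpaper]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\hd}[1]{\medskip\noindent\textbf{#1}\ $\bullet$\ }
\newcommand{\ax}[3]{\medskip\noindent\textbf{A#1}---\textsc{#2}. #3\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ri}{ri}

\title{What Secrets Are Worth: A Theory of Two-Sided Information in Zero-Sum Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an observer who sees the value of an unknown zero-sum Bayesian game under every pair of information partitions. Lehrer and Rosenberg (2006) asked which such data can arise, and answered when information is symmetric or one-sided. We settle the two-sided case with three principles. \emph{Monotonicity} requires that private information never hurts its holder. \emph{Separability} requires that commonly known events contribute additively. \emph{Secrecy} requires that no player gains by publishing a noisy signal of what she knows. We prove that these principles characterize the value functions of finite zero-sum games. We then show that every generic function satisfying them is also the long-run value of a repeated game with observed actions, although some non-generic ones are not. We also give characterizations for arbitrary correlated signals, for common-interest games, and for general-sum games.
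\end{abstract}

\newpage

\section{Introduction}

This paper characterizes the value of information in zero-sum games in which both players are privately informed. We consider an observer who knows the states of the world and their prior, but neither the players' actions nor their payoffs. For each way of assigning an information partition to each player, she sees the value of the game. Which patterns of values are consistent with optimal play in \emph{some} game?

\citet{LR06} posed this question and answered it in two cases. When the players share a partition, the value must be a sum over its cells. When only one player is informed, the value must be monotone in that player's partition. In each case nothing else is required. To our knowledge, the case of an arbitrary pair of partitions has remained open.

Our answer consists of three principles. First, \emph{Monotonicity} says that a player does weakly better when her own partition becomes finer. Second, \emph{Separability} says that if it is common knowledge whether an event has occurred, then the effect of changing information inside the event does not depend on the information outside it. Third, \emph{Secrecy} says that a player cannot gain from committing to a public, possibly random, announcement based on what she knows. Our main result shows that these principles exhaust the testable content of zero-sum play.

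\hd{Discussion of Model and Results}
The primitive is a number $V(P,Q)$ for each pair of partitions of a finite state space. Theorem~\ref{thm:main} states that $V$ is the value function of a finite zero-sum game if and only if it satisfies the three principles. The game we construct asks each player to name the information structure and her own cell. Its payoffs make honesty optimal for both players under every structure at once.

We next ask what changes when the game is repeated many times and actions are observed. One might expect many new restrictions. A player who uses her information reveals it, and the long-run values under \emph{all} information structures are determined by a single function of the public belief \citep{MZ71}. Nonetheless, Theorem~\ref{thm:rep} shows that every function in the relative interior of the cone cut out by the principles is exactly a long-run value function. The players can no longer be paid for naming the information structure. Instead, each of them encodes her partition in the public belief, using signals so weak that they reveal almost nothing. The restriction to the relative interior cannot be dropped.

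\hd{The Principles at Work}
Secrecy is the restriction that is absent from the symmetric and one-sided characterizations. To see its force, take three states. Let $V(P,Q)=1$ if player~1 can distinguish two states that player~2 cannot, and let $V(P,Q)=0$ otherwise. This function is monotone and separable, and it passes both tests of \citet{LR06}.

Yet no game generates it. Suppose that player~1 knows the state and player~2 knows nothing, so that the value is $1$. Let player~1 publicly rule out one of the two false states, chosen by a fair coin. Each of the three announcements leaves a two-state game in which only she is informed. According to $V$, each such game contributes $1$ relative to full information when its states carry their prior weights. Here they carry half of those weights, so the announcement raises the value to $\frac32$. This is impossible, because player~2 is free to ignore it.

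\hd{Other Environments}
Theorem~\ref{thm:signals} replaces partitions by arbitrary correlated signals, and identifies the exact bound on payoffs needed for a representation. Theorem~\ref{thm:team} treats common-interest games, in which Secrecy is reversed. Theorem~\ref{thm:general} shows that only Separability survives in general-sum games, even if equilibrium is required to be unique.

\hd{Outline}
After discussing the literature, we set out the model in Section~\ref{sec:model}. Section~\ref{sec:axioms} contains the principles and the main theorem. Section~\ref{sec:rep} studies repeated play, Section~\ref{sec:signals} noisy signals, and Section~\ref{sec:beyond} games that are not zero-sum. The Appendix contains the proofs of the theorems.

\subsection{Related Literature}

The question goes back to \citet{GL91}, who characterize the value of a partition to a single decision maker by additivity across cells and a condition of core type. We borrow from them the use of cores in this context. We state Separability by splicing two structures along an event, which is the form that \citet{PP24} give to Gilboa and Lehrer's additivity condition for a single partition. \citet{AL08} study the single-agent problem with stochastic signals.

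The closest paper is \citet{LR06}, described above. \citet{DLR10} allow two-sided information when each player receives a noisy signal about her own type only, and obtain a characterization by Blackwell monotonicity and concavity. Their domain does not compare arbitrary pairs of partitions of a common state space, and Theorem~\ref{thm:signals} needs no division of the state into the players' types. Secrecy is a relative of their concavity condition, and its necessity is the familiar splitting argument of \citet{AM95}. The new part of Theorem~\ref{thm:main} is that the three principles suffice.

For repeated games, \citet{LR03} characterize the value of a partition when one player is informed. Our two-sided result rests on the functional equations of \citet{MZ71}, which we use as a game of splitting beliefs in the manner of \citet{La01}.

Finally, \citet{GM01} and \citet{Pe08} determine when one information structure is better than another in every zero-sum game, and \citet{GPR22} compute the largest difference in value between two structures. The proof of Theorem~\ref{thm:signals} applies their duality between payoffs and garblings to many structures simultaneously. The proof of Theorem~\ref{thm:general} uses the elicitation of belief hierarchies by scoring rules, as in \citet{DFM06}.

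\section{General Model}\label{sec:model}

\subsection{Preliminaries}

Let $\Omega$ be a set of $n$ states, with a full-support prior $p$. For a partition $P$ of $\Omega$, let $P(\omega)$ be the cell containing $\omega$. An event is \emph{$P$-measurable} if it is a union of cells, and a function is $P$-measurable if it is constant on cells. ``Finer'' always means weakly finer. We write $T$ for the trivial partition and $D$ for the partition into singletons.

An \emph{information structure} is a pair of partitions $S=(P,Q)$, held by players 1 and 2 respectively. Let $\cS$ be the set of all structures, and let $F=(D,D)$ denote full information. An event is \emph{public} in $S$ if it is measurable with respect to both partitions. We use three operations.
\begin{itemize}[itemsep=0pt]
\item The \emph{trace} $S|_E$ is the pair of partitions of $E$ obtained by intersecting all cells with $E$.
\item The \emph{localization} $S[E]$ has the cells of $S|_E$, and singletons outside $E$. Thus $S[\Omega]=S$ and $S[\varnothing]=F$.
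\item If $E$ is public in both $S$ and $S'$, the \emph{splice} $S_ES'$ has the cells of $S$ inside $E$ and the cells of $S'$ outside $E$.
\end{itemize}

Weights $\lambda_E\ge0$ on events are \emph{balanced} if $\sum_{E\ni\omega}\lambda_E=1$ for every $\omega$. They describe an announcement that names $E$ with probability $\lambda_E$ whenever the state lies in $E$. They are \emph{$P$-balanced} if, in addition, only $P$-measurable events have positive weight. A player with partition $P$ can then make the announcement herself.

\subsection{Representation}

A \emph{finite zero-sum game} $G$ consists of finite action sets $I,J$ and a payoff $g:\Omega\times I\times J\to\R$, which player~1 maximizes and player~2 minimizes. For $S=(P,Q)$ and $q\in\R^\Omega_+$, let
\[
\val(S,q)=\max_\sigma\min_\tau\sum_\omega q(\omega)\,g\big(\omega,\sigma(\omega),\tau(\omega)\big),
\]
where $\sigma:\Omega\to\Delta(I)$ is $P$-measurable and $\tau:\Omega\to\Delta(J)$ is $Q$-measurable. Our primitive is a function $V:\cS\to\R$. The game $G$ \emph{represents} $V$ if
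\[
V(S)=\val(S,p)\qquad\text{for all }S\in\cS.
\]

Given any $V$, define the \emph{local value} of $S$ on $E$ by
\[
v(S,E)=V(S[E])-V(F).
\]
This is what the information $S$ is worth on $E$, relative to full information, when $E$ is commonly known. It is computed from the observer's data alone.

\section{Principles of Strategic Information}\label{sec:axioms}

The first principle reflects that a player can always ignore what she knows.

\ax{1}{monotonicity}{If $P$ is finer than $P'$ and $Q'$ is finer than $Q$, then $V(P,Q)\ge V(P',Q')$.}

The second reflects that a public event divides the game into two parts that do not interact.

\ax{2}{separability}{If $E$ is public in both $S$ and $S'$, then
\[V(S)+V(S')=V(S_ES')+V(S'_ES).\]}

The third compares a structure with the result of a public announcement. After the announcement $E$, the players hold the information $S|_E$, and each state in $E$ has $\lambda_E$ times its prior weight. So the value with the announcement, relative to full information, is $\sum_E\lambda_Ev(S,E)$.

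\ax{3}{secrecy}{For every $S=(P,Q)$, all $P$-balanced weights $\lambda$, and all $Q$-balanced weights $\lambda'$,
\[\sum_E\lambda_E\,v(S,E)\ \le\ v(S,\Omega)\ \le\ \sum_E\lambda'_E\,v(S,E).\]}

\begin{theorem}\label{thm:main}
A function $V:\cS\to\R$ is represented by a finite zero-sum game if and only if it satisfies \textup{A1--A3}. The game can be chosen so that both players have pure optimal strategies under every structure.
\end{theorem}

Let $\cC$ denote the set of functions satisfying A1--A3. The $P$-balanced weights form a polytope, so $\cC$ is a polyhedral cone. It does not depend on the prior. If the observer sees only some structures, her data are consistent with a zero-sum game exactly when they extend to an element of $\cC$, which is a linear feasibility problem.

Secrecy cannot be confined to announcements with a bounded number of messages. For $n\ge3$, let $V(P,Q)$ be the number of cells of $Q$ that meet at least $n-1$ cells of $P$. This number is $0$ or $1$, and $V$ satisfies A1 and A2. The right-hand inequality of A3 holds with equality. If $v(S,E)=1$, then $v(S,\Omega)=1$ and $E$ omits at most one state. Any $n-1$ such events share a state, so the left-hand inequality holds whenever fewer than $n$ events have positive weight. But it fails at $S=(D,T)$ when every event with $n-1$ states has weight $\frac1{n-1}$. For $n=3$ this is the example of the Introduction.

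\section{Repeated Play}\label{sec:rep}

Suppose now that the state is drawn once, each player learns her cell, and a finite zero-sum \emph{stage game} is played $m$ times. Actions are observed after each stage, and payoffs are not. \citet{MZ71} prove that the value of the average payoff converges as $m\to\infty$. We call the limit at the prior $p$, viewed as a function of $S$, a \emph{long-run value function}. Let $\cC_\infty$ be the set of these functions.

The relative interior $\ri\cC$ consists of those $V\in\cC$ at which every inequality in A1 and A3 is strict, apart from the inequalities that hold with equality throughout $\cC$. It is open and dense in $\cC$.

\begin{theorem}\label{thm:rep}
For every finite $\Omega$ and every full-support prior,
\[\ri\cC\ \subseteq\ \cC_\infty\ \subseteq\ \cC.\]
When $n=3$, the second inclusion is strict.
\end{theorem}

Thus an observer who measures values with any positive error can never distinguish a single encounter from a long relationship. With exact data she sometimes can. We do not determine which boundary points of $\cC$ belong to $\cC_\infty$.

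The idea of the proof is as follows. A player can change the public likelihood ratio of two states only if she can tell them apart. We let player~2 keep the ratios that she alone controls in a finite list. We let player~1 keep the ratios that she can influence away from that list. A belief can meet both requirements only if player~1 knows no more than player~2's requirement supposes. A second pair of requirements, at a coarser scale, does the same with the roles reversed. The stage game can then reward each player for meeting her requirements, and the rewards for different structures never conflict.

\section{Noisy Signals}\label{sec:signals}

A \emph{signal structure} is a finitely supported probability $\mu$ on $\Omega\times\mathbb N\times\mathbb N$ whose marginal on $\Omega$ is $p$. A triple $(\omega,c,d)$ is drawn from $\mu$. Player~1 observes $c$ and player~2 observes $d$. To \emph{garble} a player's signal is to replace it by a random signal whose law, given the triple, is finitely supported and depends only on her original signal. Let $W$ be a real function on all signal structures.

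\ax{4}{garbling}{Garbling player 1's signal weakly lowers $W$. Garbling player 2's signal weakly raises $W$.}

\ax{5}{public randomization}{If no signal of either player occurs under both $\mu$ and $\nu$, then $W(t\mu+(1-t)\nu)=tW(\mu)+(1-t)W(\nu)$ for $t\in[0,1]$.}

\ax{6}{stakes at most $L$}{For all $\mu,\nu$ and all $a,b\ge0$,
\[|aW(\mu)-bW(\nu)|\le L\,\|a\mu-b\nu\|_1.\]}

On this domain a random announcement produces another signal structure, so Secrecy follows from A4 and A5. Because the domain is infinite, we allow arbitrary action sets. A strategy maps signals to finitely supported lotteries over actions. A game \emph{represents} $W$ if its upper and lower values under every $\mu$ equal $W(\mu)$.

\begin{theorem}\label{thm:signals}
A function $W$ is represented by a zero-sum game with payoffs in $[-L,L]$ if and only if it satisfies \textup{A4--A6}. In that case, on each finite set of signal structures, $W$ agrees with the value of a finite game with payoffs in $[-L,L]$.
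\end{theorem}

\section{Beyond Zero-Sum Games}\label{sec:beyond}

We return to partitions and allow $N$ players. A structure is now a profile $S=(P_1,\dots,P_N)$, and an event is public if it is measurable for every player. Traces, localizations, splices, local values, and A2 are defined as before.

In a \emph{common-interest game} all players have the same payoff, and the value is the largest expected payoff of any strategy profile. Information then helps whoever holds it, and so do public announcements.

\ax{7}{joint monotonicity}{Refining any player's partition weakly raises $V$.}

\ax{8}{publicity}{For every $S$ and all balanced weights $\lambda$,
\[\sum_E\lambda_E\,v(S,E)\ge v(S,\Omega).\]}

\begin{theorem}\label{thm:team}
A function $V$ is the value function of a finite common-interest game if and only if it satisfies \textup{A2}, \textup{A7}, and \textup{A8}.
\end{theorem}

The case $N=1$ is the problem solved by \citet{GL91}. When payoffs are unrestricted, all of the inequalities disappear.

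\begin{theorem}\label{thm:general}
Let $N\ge2$, and let $V_1,\dots,V_N$ be real functions on structures. There is a finite game in which, for every $S$, every Bayes--Nash equilibrium gives each player $i$ the expected payoff $V_i(S)$ if and only if each $V_i$ satisfies \textup{A2}. The game can be chosen to have a unique equilibrium under every structure.
\end{theorem}

\appendix
\section{Proofs}

For $z\in\R^\Omega$, write $z(E)=\sum_{\omega\in E}z(\omega)$.

\subsection{Proof of Theorem \ref{thm:main}}

\begin{lemma}\label{lem:add}
If $V$ satisfies \textup{A2}, then $v(S,E\cup E')=v(S,E)+v(S,E')$ for all disjoint events $E,E'$ that are public in $S$. This holds for any number of players.
\end{lemma}

\begin{proof}
Apply A2 to $S[E\cup E']$ and $F$ with the event $E$. The two splices are $S[E]$ and $S[E']$. Subtract $2V(F)$ from both sides.
\end{proof}

\begin{lemma}[\citealp{Bo63,Sh67}]\label{lem:core}
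Let $c$ be a real function on the $P$-measurable events, with $c(\varnothing)=0$. Suppose that $\sum_E\lambda_Ec(E)\le c(\Omega)$ for all $P$-balanced $\lambda$. Then there is $x\in\R^\Omega$ with $x(\Omega)=c(\Omega)$ and $x(E)\ge c(E)$ for every $P$-measurable $E$.
\end{lemma}

In the next two lemmas, $V$ satisfies A1--A3.

\begin{lemma}\label{lem:account}
For each $S=(P,Q)$ there is $a_S\in\R^\Omega$ such that
\[
a_S(E)\ge v(S,E)\ \text{ if $E$ is $P$-measurable},\qquad
a_S(E)\le v(S,E)\ \text{ if $E$ is $Q$-measurable}.
\]
In particular, $a_S(\Omega)=v(S,\Omega)$.
\end{lemma}

\begin{proof}
By A3, Lemma~\ref{lem:core} applies to $v(S,\cdot)$ with $P$, and to $-v(S,\cdot)$ with $Q$. We obtain $x,y\in\R^\Omega$ with $x(\Omega)=y(\Omega)=v(S,\Omega)$, where $x$ satisfies the first family of inequalities and $y$ the second.

Let $E$ be public. The inequalities $x(E)\ge v(S,E)$ and $x(E^c)\ge v(S,E^c)$ add up to an equality by Lemma~\ref{lem:add}. Hence $x(E)=v(S,E)$, and likewise $y(E)=v(S,E)$.

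Consider the functional $\langle\cdot,x\rangle$ on the $P$-measurable functions and the functional $\langle\cdot,y\rangle$ on the $Q$-measurable functions. The intersection of these two subspaces is spanned by indicators of public events, so the functionals agree on it. They therefore have a common linear extension $\langle\cdot,a_S\rangle$ to $\R^\Omega$.
\end{proof}

\begin{lemma}\label{lem:pair}
For any $S=(P,Q)$ and $S'=(P',Q')$ there is $z_{S,S'}\in\R^\Omega$ such that
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item $z_{S,S'}(B)\ge a_S(B)$ for each $B\in Q$ that lies inside a cell of $Q'$;
\item $z_{S,S'}(A')\le a_{S'}(A')$ for each $A'\in P'$ that lies inside a cell of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal B$ and $\mathcal A$ be the families of cells in (i) and (ii). By Farkas' lemma, it suffices to show that $\langle f,a_S\rangle\le\langle f,a_{S'}\rangle$ whenever
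\[
f=\sum_{B\in\mathcal B}\beta_B\one_B=\sum_{A'\in\mathcal A}\alpha_{A'}\one_{A'}
\qquad\text{with }\alpha,\beta\ge0.
\]
Such an $f$ is a nonnegative combination of the indicators of its level sets $E=\{f>t\}$, $t\ge0$. Each family consists of disjoint cells, so each such $E$ is both a union of members of $\mathcal B$ and a union of members of $\mathcal A$. Thus $E$ is $Q$-measurable and $P'$-measurable. Moreover, on $E$ the partition $Q$ is finer than $Q'$, and $P'$ is finer than $P$. Applying A1 to $S'[E]$ and $S[E]$, together with Lemma~\ref{lem:account}, gives
\[a_S(E)\le v(S,E)\le v(S',E)\le a_{S'}(E).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Necessity.} Let $G$ represent $V$. Refining a player's partition enlarges her strategy set, which gives A1. The number $\val(S,p\one_E)$ depends on $S$ only through $S|_E$. If $E$ is public, strategies on $E$ and on $E^c$ are chosen independently, so
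\[\val(S,p)=\val(S,p\one_E)+\val(S,p\one_{E^c}).\]
These two facts give A2. They also give, for every event $E$,
\[v(S,E)=\val(S,p\one_E)-b(E),\qquad\text{where } b(\omega)=\val(F,p\one_{\{\omega\}}).\]

Let $\sigma,\tau$ be optimal under $S$, and put $a(\omega)=p(\omega)g(\omega,\sigma(\omega),\tau(\omega))$. The strategy $\sigma$ is a best reply to $\tau$ on each cell of $P$. Hence $\val(S,p\one_E)\le a(E)$ for every $P$-measurable $E$. For $P$-balanced $\lambda$ it follows that
\[\sum_E\lambda_Ev(S,E)\le a(\Omega)-b(\Omega)=v(S,\Omega).\]
The other half of A3 is symmetric.

\emph{Sufficiency.} An action of player~1 is a pair $i=(S,A)$, where $S=(P,Q)$ and $A\in P$. An action of player~2 is a pair $j=(S',B')$, where $S'=(P',Q')$ and $B'\in Q'$. Choose
\[M\ge\max_{S,S'}\|z_{S,S'}\|_1+\max_S\|a_S\|_1,\]
and set $g(\omega,i,j)=V(F)+h(\omega,i,j)/p(\omega)$, where
\[
h(\omega,i,j)=
\begin{cases}
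z_{S,S'}(\omega)&\text{if }\omega\in A\cap B',\\
M&\text{if }\omega\in A\setminus B',\\
-M&\text{if }\omega\in B'\setminus A,\\
0&\text{otherwise.}
\end{cases}
\]

Let the true structure be $S=(P,Q)$, and let player~1 play $(S,P(\omega))$. Suppose that player~2 plays $(S',B')$ on her cell $B\in Q$. If $B\subseteq B'$, then the sum of $h$ over $B$ is $z_{S,S'}(B)\ge a_S(B)$, by Lemma~\ref{lem:pair}(i). Otherwise the sum is at least $M-\|z_{S,S'}\|_1\ge a_S(B)$. Summing over $B$, player~1 guarantees $V(F)+a_S(\Omega)=V(S)$.

Now let the true structure be $S'=(P',Q')$, and let player~2 play $(S',Q'(\omega))$. Suppose that player~1 plays $(S,A)$ on her cell $A'\in P'$. If $A'\subseteq A$, then the sum of $h$ over $A'$ is $z_{S,S'}(A')\le a_{S'}(A')$, by Lemma~\ref{lem:pair}(ii). Otherwise the sum is at most $-M+\|z_{S,S'}\|_1\le a_{S'}(A')$. So player~2 guarantees $V(S')$.

Under every structure, then, the honest strategies are optimal and the value is given by $V$.
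\end{proof}

\subsection{Proof of Theorem \ref{thm:rep}}

\subsubsection*{Preliminaries: Splitting Beliefs}

For $q\in\Delta(\Omega)$ and $f\ge0$ with $\langle f,q\rangle>0$, let $f\cdot q$ be the probability proportional to $f(\omega)q(\omega)$. The \emph{$P$-fiber} of $q$ is the set of all $f\cdot q$ with $f$ being $P$-measurable. It is the convex hull of the conditionals of $q$ on the non-null cells of $P$. A \emph{$P$-splitting} of $q$ is a finitely supported lottery on this fiber with mean $q$. A function is \emph{$P$-concave} if it is concave on each $P$-fiber, and \emph{$P$-convex} if it is convex on each $P$-fiber.

The \emph{nonrevealing value} of a stage game is $u(q)=\val((T,T),q)$. Let $w_S(q)$ be the long-run value under $S=(P,Q)$ at the prior $q$. We use the following theorem of \citet{MZ71}; see also \citet[Chapter VI]{MSZ15}. The function $w_S$ is continuous, $P$-concave, and $Q$-convex, and
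\begin{equation}\label{eq:MZ}
w_S(q)=\max_{P\text{-splittings of }q}\E\min\{u,w_S\}
=\min_{Q\text{-splittings of }q}\E\max\{u,w_S\}.
\end{equation}

It follows that $\min u\le w_S\le\max u$, and that $w_S=u$ at each point mass $\delta_\omega$. At a minimizing $Q$-splitting we have $w_S(q)=\E\max\{u,w_S\}\ge\E w_S\ge w_S(q)$. Therefore
\begin{equation}\label{eq:split}
\text{every $q$ has a $Q$-splitting with $\E w_S=w_S(q)$ and $u\le w_S$ on its support.}
\end{equation}
Write $x_\omega(q)=q(\omega)/p(\omega)$.

\begin{lemma}\label{lem:mark}
Fix $\theta,\eta\in(0,1]$ and a finite nonempty set $R\subset(0,\infty)$. There are $\zeta>0$ and a finite set $\Gamma\subset[e^{-\eta},e^\eta]$ with the following property. For $S=(P,Q)$, let $H$ be the set of beliefs $q$ such that
\begin{enumerate}[label=\textup{(H\arabic*)},itemsep=0pt]
\item $q=(fk)\cdot p$ for some $P$-measurable $f:\Omega\to\Gamma$ and some $Q$-measurable $k\ge0$;
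\item $|x_\omega(q)-r\,x_{\omega'}(q)|\ge\zeta$ whenever $r\in R$, $P(\omega)\ne P(\omega')$, and $q(\omega)>\theta$.
\end{enumerate}
Then $H$ is closed. Moreover, if a stage game, a linear function $\ell$, and a number $M\ge0$ satisfy $u\ge\ell$ on $H$ and $\min u\ge\max\ell-M$ over $\Delta(\Omega)$, then
\[w_S(p)\ge\ell(p)-M\theta.\]
\end{lemma}

\begin{proof}
Condition (H1) describes a finite union of $Q$-fibers, and the failure of (H2) is an open condition. So $H$ is closed. For $s\in(0,\eta/3]$, to be chosen below, put
\[
\kappa=\frac{1+s}{1-s},\qquad K=\Big\lfloor\frac{\eta}{3s}\Big\rfloor,\qquad
\Gamma=\{\kappa^j: j\in\mathbb Z,\ |j|\le K\},\qquad\zeta=\frac{s\theta}2.
\]
Since $\log\kappa\le3s$, we have $\Gamma\subset[e^{-\eta},e^\eta]$. Also $K\ge\eta/(6s)$.

A \emph{test} of a cell $A\in P$ is a signal $\pm$ with likelihoods $f^\pm=\frac{1\pm s}2$ on $A$ and $f^\pm=\frac{1\mp s}2$ off $A$. It induces a $P$-splitting of $q$ into the beliefs $\kappa^{\pm\one_A}\cdot q$. The probabilities of the two signals differ by at most $s$.

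We define a martingale of beliefs starting at $p$, with integer counters $(c_A)_{A\in P}$ starting at zero. Each round has two steps.
\begin{enumerate}[itemsep=0pt]
\item Split the current belief as in \eqref{eq:split}. If the new belief $q$ lies in $H$, stop with \emph{success}.
\item Otherwise choose $(r,\omega,\omega')$ violating (H2), and test $A=P(\omega)$. Add $\pm1$ to $c_A$ according to the signal. If now $|c_A|=K$, stop with \emph{failure}.
\end{enumerate}
Condition (H1) holds throughout, with $f=\kappa^{c_A}$ on each cell $A$. So the violation needed in the second step exists.

Let $Z$ be the total number of tests. To bound it, consider the convex function
\[\Phi(q)=\sum_{r\in R}\sum_{\omega,\omega'\in\Omega}|x_\omega(q)-r\,x_{\omega'}(q)|.\]
Its maximum $C$ over $\Delta(\Omega)$ does not depend on $s$ or $S$. No splitting lowers the expectation of any of its terms. Just before a test, the chosen term is $|y|<\zeta$, where $y=x_\omega-rx_{\omega'}$. Its expectation after the test is
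\[
\tfrac12\big|y+s(x_\omega+rx_{\omega'})\big|+\tfrac12\big|y-s(x_\omega+rx_{\omega'})\big|\ \ge\ s\,x_\omega\ >\ s\theta.
\]
So each test raises $\Phi$ by at least $s\theta/2$ in conditional expectation. Summing over finitely many rounds and passing to the limit gives $\E Z\le2C/(s\theta)$. In particular, the process stops almost surely.

Each test raises $\sum_Ac_A^2$ by at most $1+2Ks\le2$ in conditional expectation. At failure this sum is at least $K^2$. Hence
\[
\Pr(\text{failure})\le\frac{2\,\E Z}{K^2}\le\frac{144\,C\,s}{\theta\eta^2}.
\]
Choose $s$ so that the right-hand side is at most $\theta$.

Let $q^*$ be the final belief. Along the process $\ell$ is a bounded martingale. By \eqref{eq:split} and $P$-concavity, $w_S$ is a bounded supermartingale. Thus
\[w_S(p)-\ell(p)\ge\E[w_S(q^*)-\ell(q^*)].\]
At success, $w_S(q^*)\ge u(q^*)\ge\ell(q^*)$. At failure, $w_S(q^*)-\ell(q^*)\ge-M$. The claim follows.
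\end{proof}

Fix $\theta\in(0,\frac1{2n}]$. We apply Lemma~\ref{lem:mark} twice, in the following order.

First exchange the roles of the players, and take $\eta_2=\theta$ and $R_2=\{1\}$. This gives $\zeta_2$, $\Gamma_2$, and closed sets $H^2_S$. In their definition, $f$ is $Q$-measurable, $k$ is $P$-measurable, and (H2) concerns states in different cells of $Q$. The conclusion becomes an upper bound on $w_S(p)$.

Then apply the lemma as stated, with $R_1=\{\gamma/\gamma':\gamma,\gamma'\in\Gamma_2\}$ and with $\eta_1\le\theta$ so small that
\begin{equation}\label{eq:eta}
\frac{e^{2\eta_1}-1}{\min_\omega p(\omega)}<\zeta_2.
\end{equation}
This gives $\zeta_1$, $\Gamma_1$, and closed sets $H^1_S$. None of these sets depends on a game.

\begin{lemma}\label{lem:order}
Let $S=(P,Q)$, $S'=(P',Q')$, and $q\in H^1_S\cap H^2_{S'}$. On the event $E=\{\omega:q(\omega)>\theta\}$, the partition $P'$ is finer than $P$, and $Q$ is finer than $Q'$.
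\end{lemma}

\begin{proof}
Let $\omega,\omega'\in E$. Suppose they share a cell of $P'$. By (H1) for $H^2_{S'}$, we have $x_\omega(q)=r\,x_{\omega'}(q)$ for some $r\in R_1$. By (H2) for $H^1_S$, they share a cell of $P$.

Suppose instead that they share a cell of $Q$. By (H1) for $H^1_S$, the ratio $x_\omega(q)/x_{\omega'}(q)$ lies in $[e^{-2\eta_1},e^{2\eta_1}]$. Then $|x_\omega(q)-x_{\omega'}(q)|<\zeta_2$ by \eqref{eq:eta}. By (H2) for $H^2_{S'}$, they share a cell of $Q'$.
\end{proof}

\begin{lemma}\label{lem:stage}
Let $V$ be represented by a finite game with payoffs in $[-L,L]$, where $L>0$. Put $\varepsilon=(n+9)L\theta$. There are linear functions $\ell_S$ with $\ell_S(p)=V(S)$, and a finite stage game with nonrevealing value $u$, such that for every $S$,
\begin{equation}\label{eq:fit}
|\ell_S|\le L,\qquad |u|\le2L,\qquad u\ge\ell_S-\varepsilon\ \text{ on }H^1_S,\qquad u\le\ell_S+\varepsilon\ \text{ on }H^2_S.
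\end{equation}
\end{lemma}

\begin{proof}
Here $\val$ refers to the game that represents $V$. Let $\sigma,\tau$ be optimal in it under $S=(P,Q)$ at the prior $p$, and put
\[\ell_S(q)=\sum_\omega q(\omega)\,g(\omega,\sigma(\omega),\tau(\omega)).\]
Both $\ell_S$ and $\val(S,\cdot)$ are $L$-Lipschitz for $\|\cdot\|_1$. On the $Q$-fiber of $p$, player~2's conditional beliefs are the same as at $p$. So $\tau$ remains a best reply to $\sigma$, and $\val(S,\cdot)\ge\ell_S$ on that fiber.

If $q=(fk)\cdot p\in H^1_S$, then each coordinate of $q$ is within a factor $e^{2\theta}$ of the corresponding coordinate of $k\cdot p$. Hence $\|q-k\cdot p\|_1\le e^{2\theta}-1\le4\theta$. This and the symmetric argument give
\[
\val(S,\cdot)\ge\ell_S-8L\theta\ \text{ on }H^1_S,\qquad
\val(S',\cdot)\le\ell_{S'}+8L\theta\ \text{ on }H^2_{S'}.
\]

Let $q\in H^1_S\cap H^2_{S'}$, and let $E$ be as in Lemma~\ref{lem:order}. That lemma implies $\val(S,q\one_E)\le\val(S',q\one_E)$. Since $q(E^c)\le n\theta$, we obtain $\val(S,q)\le\val(S',q)+2nL\theta$. Therefore
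\begin{equation}\label{eq:compat}
\ell_S(q)-\varepsilon_0\le\ell_{S'}(q)+\varepsilon_0,\qquad\text{where }\varepsilon_0=(n+8)L\theta.
\end{equation}

Define
\begin{align*}
\varphi(q)&=\max\big(\{-L\}\cup\{\ell_S(q)-\varepsilon_0:q\in H^1_S\}\big),\\
\psi(q)&=\min\big(\{L\}\cup\{\ell_S(q)+\varepsilon_0:q\in H^2_S\}\big).
\end{align*}
The sets $H^1_S$ and $H^2_S$ are closed, so $\varphi$ is upper semicontinuous and $\psi$ is lower semicontinuous. By \eqref{eq:compat} and $|\ell_S|\le L$, we have $\varphi\le\psi$. By Hahn's insertion theorem, some continuous function lies between them.

Finite maxima of finite minima of linear functions form a lattice that contains every affine function on $\Delta(\Omega)$. By the lattice form of the Stone--Weierstrass theorem, some $u=\max_i\min_j\ell_{ij}$ with linear $\ell_{ij}$ lies within $L\theta$ of the inserted function. This $u$ satisfies \eqref{eq:fit}.

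Finally, $u$ is a nonrevealing value, by a standard construction. Let player~1 choose $i$, let player~2 choose a map $i\mapsto j(i)$, and let the payoff in state $\omega$ be $\ell_{i,j(i)}(\delta_\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rep}]
\emph{The inclusion $\cC_\infty\subseteq\cC$.} By Kuhn's theorem, the $m$-fold repetition is equivalent to a finite one-shot game whose actions are maps from histories of actions to stage actions. That game does not depend on $S$. So its value function lies in $\cC$ by Theorem~\ref{thm:main}, and $\cC$ is closed.

\emph{The inclusion $\ri\cC\subseteq\cC_\infty$.} Let $V\in\ri\cC$, and give the linear span of $\cC$ the supremum norm. Choose a simplex in $\cC$, with vertices $V_0,\dots,V_d$, that contains a closed ball $\mathcal O$ of this span with center $V$ and radius $\rho>0$. By Theorem~\ref{thm:main}, the vertices are represented by finite games with a common payoff bound $L$. Choose $\theta$ with $(n+12)L\theta\le\rho$.

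Apply Lemma~\ref{lem:stage} to each $V_k$, obtaining a stage game $G_k$, its nonrevealing value $u_k$, and linear functions $\ell_{S,k}$. For $V'=\sum_kt_kV_k$ in the simplex, let $G(V')$ be the stage game in which each player chooses an action in every $G_k$, and the payoffs are averaged with the weights $t_k$. Its nonrevealing value is $u=\sum_kt_ku_k$.

The sets $H^1_S$ and $H^2_S$ are the same for all $k$. So $u$ and $\ell_S=\sum_kt_k\ell_{S,k}$ satisfy \eqref{eq:fit}, and $\ell_S(p)=V'(S)$. Let $\Psi(V')$ be the long-run value function of $G(V')$. Apply Lemma~\ref{lem:mark} to $\ell_S-\varepsilon$ for player~1 and to $\ell_S+\varepsilon$ for player~2, with $M=3L$. This gives
\[\|\Psi(V')-V'\|\le\varepsilon+3L\theta\le\rho.\]

The map $\Psi$ takes values in $\cC$. It is continuous, because long-run values are $1$-Lipschitz in the stage payoffs. Hence $V'\mapsto V+V'-\Psi(V')$ maps $\mathcal O$ continuously into itself. By Brouwer's theorem it has a fixed point $V'$, and then $\Psi(V')=V$.

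\emph{Strictness.} Let $\Omega=\{1,2,3\}$ and $U_i=\{\{i\},\Omega\setminus\{i\}\}$. Define $V(P,Q)$ by the following table, whose rows are indexed by $P$.
\[
\begin{array}{c|ccccc}
 & T & U_1 & U_2 & U_3 & D\\ \hline
T,\ U_2,\ U_3 & 0&0&0&0&0\\
U_1 & 2&0&2&0&0\\
D & 2&1&2&1&0
\end{array}
\]
A1 holds by inspection. With three states A2 is vacuous, since splicing returns the same two structures. For a player with at most two cells, the only nontrivial extreme announcement reveals her partition, so her half of A3 follows from A1 and Lemma~\ref{lem:add}. The remaining cases are as follows.
\begin{itemize}[itemsep=0pt]
\item If $Q=D$, all local values are zero.
\item If $S=(D,U_j)$, then $v(S,E)$ equals $V(S)$ when $E\supseteq\Omega\setminus\{j\}$, and is zero otherwise. Those events have total weight at most one.
\item If $S=(D,T)$, then $v(S,E)\le x(E)$ for $x=(1,0,1)$, with equality at $\Omega$.
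\end{itemize}
So $V\in\cC$.

Suppose that $V$ is a long-run value function. By \eqref{eq:MZ}, the concave function $w_{(D,T)}$ dominates $u$. Let $\ell$ be a linear function supporting it from above at $p$. Subtract $\ell(\delta_\omega)$ from all payoffs in state $\omega$, and keep the notation $u,w_S$ for the new game. Now $u\le0$, every $w_S\le0$, and $w_S(p)=V(S)-2$. Put $w=w_{(U_1,U_2)}$, so that $w(p)=0$.

For $t\in[0,1]$, let $\Lambda_t$ be the segment from $\delta_2$ to $t\delta_1+(1-t)\delta_3$. A belief $q$ with $0<q(2)<1$ lies in the relative interior of exactly one segment $\Lambda_{t(q)}$, which is its $U_2$-fiber. Since $w\le0$ is convex on that segment,
\begin{equation}\label{eq:line}
w(q)=0\quad\text{implies}\quad w=0\text{ on }\Lambda_{t(q)}.
\end{equation}
Taking $q=p$ gives $u(\delta_2)=0$.

Splitting by public events preserves the expectation of $w_S$. So $w_F(p)=\sum_\omega p(\omega)u(\delta_\omega)$ and $w_{(D,U_3)}(p)\le p(3)u(\delta_3)$. Since $V(D,U_3)>V(F)$, it follows that $u(\delta_1)<0$. In the same way, $V(D,U_1)>V(F)$ gives $u(\delta_3)<0$.

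The set $\{t:w=0\text{ on }\Lambda_t\}$ is therefore a compact subset of $(0,1)$ containing $t(p)$. Let $t^-$ and $t^+$ be its least and greatest elements. Take $q$ in the relative interior of $\Lambda_{t^-}$ or $\Lambda_{t^+}$. By \eqref{eq:MZ}, $q$ has a $U_1$-splitting supported on beliefs at which $u=w=0$.

The $U_1$-fiber of $q$ is the segment from $\delta_1$ to the conditional of $q$ on $\{2,3\}$. The splitting does not use $\delta_1$, and on the rest of this segment $t(\cdot)$ is defined and strictly monotone. A nontrivial splitting would thus use a belief $q'$ with $t(q')\notin[t^-,t^+]$, contradicting \eqref{eq:line}. So the splitting is trivial and $u(q)=0$. By continuity, $u=0$ on $\Lambda_{t^-}\cup\Lambda_{t^+}$.

Along the $U_3$-fiber of $p$, the function $t(\cdot)$ increases from $0$ to $1$. So $p$ has a $U_3$-splitting supported in the relative interiors of $\Lambda_{t^-}$ and $\Lambda_{t^+}$. There $w_{(U_3,U_2)}\ge0$, by the second equality in \eqref{eq:MZ}. By $U_3$-concavity, $w_{(U_3,U_2)}(p)\ge0$. But $V(U_3,U_2)-2=-2$, a contradiction.
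\end{proof}

\subsection{Proof of Theorem \ref{thm:signals}}

\begin{proof}
\emph{Necessity.} A player can garble her own signal, which gives A4. In A5, both players know which component was drawn, so the game splits into two separate games. For fixed strategies, the integrals of the payoff against $a\mu$ and $b\nu$ differ by at most $L\|a\mu-b\nu\|_1$, which gives A6.

\emph{Sufficiency.} By A4, relabelling signals injectively does not change $W$. So we may use any finite sets of signals. Let $\mathcal F$ be a finite nonempty set of signal structures. Let $I_{\mathcal F}$ consist of the pairs $(\mu,c)$, where $\mu\in\mathcal F$ and $c$ is a signal of player~1 that occurs under $\mu$. Define $J_{\mathcal F}$ likewise for player~2. We seek $g:\Omega\times I_{\mathcal F}\times J_{\mathcal F}\to[-L,L]$ such that
\begin{align}
\sum_{\omega,c,d}\mu(\omega,c,d)\,g\big(\omega,(\mu,c),\tau(d)\big)&\ge W(\mu),\label{eq:low}\\
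\sum_{\omega,c,d}\mu(\omega,c,d)\,g\big(\omega,\sigma(c),(\mu,d)\big)&\le W(\mu)\label{eq:up}
\end{align}
for all $\mu\in\mathcal F$ and all pure strategies $\sigma,\tau$ defined on the signals of $\mu$. This is a finite system.

Suppose it has no solution. By the minimax theorem, there are weights $\alpha(\mu,\tau)\ge0$ on \eqref{eq:low} and $\beta(\mu,\sigma)\ge0$ on \eqref{eq:up} for which the weighted sum of slacks is negative at every $g$. Put $\alpha_\mu=\sum_\tau\alpha(\mu,\tau)$ and $\beta_\mu=\sum_\sigma\beta(\mu,\sigma)$, with totals $a$ and $b$.

Let $X$ be the $\alpha$-weighted sum of the laws of $(\omega,(\mu,c),\tau(d))$ under $\mu$. Let $Y$ be the $\beta$-weighted sum of the laws of $(\omega,\sigma(c),(\mu,d))$ under $\mu$. Maximizing the weighted slack over $g$ gives
\begin{equation}\label{eq:dual}
L\|X-Y\|_1<\sum_\mu\alpha_\mu W(\mu)-\sum_\mu\beta_\mu W(\mu).
\end{equation}

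If $a>0$, then $X/a$ is a signal structure with signal sets $I_{\mathcal F}$ and $J_{\mathcal F}$. It arises by drawing $\mu$ publicly with probability $\alpha_\mu/a$ and then garbling player~2's signal. So $aW(X/a)\ge\sum_\mu\alpha_\mu W(\mu)$, by A4 and A5. Symmetrically, $bW(Y/b)\le\sum_\mu\beta_\mu W(\mu)$. A term with zero total weight is read as zero. Together with \eqref{eq:dual}, these inequalities contradict A6. The system therefore has a solution, which is a finite game with value $W(\mu)$ for each $\mu\in\mathcal F$.

Now let $I$ and $J$ be the unions of all the sets $I_{\mathcal F}$ and $J_{\mathcal F}$. The cube $[-L,L]^{\Omega\times I\times J}$ is compact in the product topology. Each constraint \eqref{eq:low} or \eqref{eq:up}, with actions now in $I$ and $J$, involves finitely many coordinates and so defines a closed set. Any finitely many of these constraints belong to the system for some $\mathcal F$. Hence all of them have a common solution, and it represents $W$.
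\end{proof}

\subsection{Proofs of Theorems \ref{thm:team} and \ref{thm:general}}

\begin{proof}[Proof of Theorem \ref{thm:team}]
\emph{Necessity.} Let $\val$ now denote the largest expected payoff. A2, A7, and the formula $v(S,E)=\val(S,p\one_E)-b(E)$ follow as in Theorem~\ref{thm:main}. Let $a(\omega)$ be $p(\omega)$ times the payoff at $\omega$ of an optimal profile under $S$. That profile remains available on any event, so $\val(S,p\one_E)\ge a(E)$. Summing with balanced weights gives A8.

\emph{Sufficiency.} By A8, Lemma~\ref{lem:core} applies to $-v(S,\cdot)$ with the partition $D$. It yields $a_S\in\R^\Omega$ with $a_S(\Omega)=v(S,\Omega)$ and $a_S(E)\le v(S,E)$ for every $E$.

Each player names a structure and one of her cells in it. If all name the same $S$ and every named cell contains $\omega$, the payoff is $V(F)+a_S(\omega)/p(\omega)$. Otherwise it is $-M$. Under the true structure $S'$, honesty yields $V(S')$. For $M$ large, any pure profile that incurs $-M$ in some state yields less.

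Consider a pure profile that never incurs $-M$. Let $E_S$ be the event on which all players name $S$. Each player knows what she names, so the events $E_S$ are public in $S'$ and partition $\Omega$. On $E_S$, each true cell lies inside the cell named there. So $S'|_{E_S}$ is finer than $S|_{E_S}$ for every player. By A7 and Lemma~\ref{lem:add}, the expected payoff is
\[
V(F)+\sum_Sa_S(E_S)\le V(F)+\sum_Sv(S,E_S)\le V(F)+\sum_Sv(S',E_S)=V(S').
\]
Mixed profiles do no better than the best pure one, so the value is $V(S')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
\emph{Necessity.} Take equilibria under $S$ and under $S'$, and exchange their parts outside a common public event $E$. This produces equilibria under $S_ES'$ and $S'_ES$, and preserves each player's total payoff.

\emph{Sufficiency.} Let $h^0_i$ be a constant. For $k\ge1$, let $h^k_i(S,\omega)$ be the law of $(\omega',h^{k-1}_{-i}(S,\omega'))$ when $\omega'$ is drawn from $p(\cdot\mid P_i(\omega))$. Each $h^k_i$ has a finite range. Put $m=Nn$.

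Let $C$ be the smallest public event of $S$ containing $\omega$. By induction on $k$, the values $h^k_i(S,\omega')$ for $\omega'\in C$ depend on $S$ only through $S|_C$.

Conversely, $h^m_i(S,\omega)$ determines $C$ and $S|_C$. Indeed, for $k\ge1$, the belief $h^k_i(S,\omega)$ reveals the cell $P_i(\omega)$. It also reveals $h^{k-1}_j(S,\omega')$ for each $j\ne i$ and each $\omega'$ in that cell. Form the graph whose vertices are the pairs (player, cell), with two vertices adjacent when their players differ and their cells meet. This graph has at most $m$ vertices, so $h^m_i(S,\omega)$ reveals the whole connected component of $(i,P_i(\omega))$. That component consists of all the cells inside $C$.

In the game, player $i$ reports $r_i=(r^1_i,\dots,r^m_i)$, with each $r^k_i$ in the range of $h^k_i$. Set $r_i^0=h_i^0$. Her payoff is $s_i(\omega,r)+e_i(r^m_{i+1})$, where players are indexed modulo $N$ and
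\[s_i(\omega,r)=-\sum_{k=1}^m\big\|r^k_i-\delta_{(\omega,\,r^{k-1}_{-i})}\big\|_2^2.\]
Her report $r^k_i$ affects her own payoff only through the $k$th term. If the others report level $k-1$ truthfully, the expectation of that term is uniquely maximized by $h^k_i(S,\omega)$. By induction on $k$, truthful reporting $h(S,\omega)$ is the unique equilibrium, whatever the functions $e_i$ are.

Finally, put
\[
e_i\big(h^m_{i+1}(S,\omega)\big)=V_i(F)+\frac1{p(C)}\Big(v_i(S,C)-\sum_{\omega'\in C}p(\omega')\,s_i\big(\omega',h(S,\omega')\big)\Big),
\]
where $v_i$ is the local value of $V_i$. The right-hand side depends only on $C$ and $S|_C$, so $e_i$ is well defined. Player $i$'s equilibrium payoff is $V_i(F)+\sum_Cv_i(S,C)$, where the sum runs over the minimal nonempty public events. By Lemma~\ref{lem:add}, this equals $V_i(S)$.
\end{proof}

\singlespacing
\end{document}
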